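\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{question}[equation]{Question}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}

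\title[On smooth log Calabi--Yau compactifications]{On smooth log Calabi--Yau compactifications of Landau--Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Givental's Landau--Ginzburg model of every smooth Fano index one covering of a projective space has a smooth projective log Calabi--Yau compactification. This removes the singularities from a theorem of Przyjalkowski and disproves his assertion that they are unavoidable in degree greater than $2$. The fiber over infinity can be made a simple normal crossing divisor if and only if the degree of the covering is even. For even degree we construct such a compactification for every index. We also construct smooth projective compactifications for many other weighted complete intersections of index one, including all such hypersurfaces of dimension at most $363$.
\end{abstract}

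\maketitle

\section{Introduction and setup}

Mirror symmetry attaches a pencil of Calabi--Yau varieties to a smooth complex Fano variety $X$ of dimension $n$. Usually one first finds only an open part of this pencil, given by a Laurent polynomial $f$ on a torus $\TT\cong(\CC^*)^n$. One calls $f$ a \emph{weak Landau--Ginzburg model} for $X$ if the generating series of the constant terms of its powers is the regularized quantum period of $X$. It satisfies the \emph{toric condition} if its Newton polytope is the fan polytope of a toric degeneration of $X$. See~\cite{Prz18b} for details. To recover the whole pencil one has to compactify $f$.

\begin{definition}
A \emph{log Calabi--Yau compactification} of $f$ is a smooth complete variety~$Z$ containing $\TT$ as an open subset, with a morphism $u\colon Z\to\PP^1$ that extends $f$ and satisfies $-K_Z\sim u^{-1}(\infty)$. We call it \emph{tame} if $Z$ is projective and $u^{-1}(\infty)$ is a reduced simple normal crossing (snc) divisor. If $Z$ is allowed to have singularities on~$u^{-1}(\infty)$, one speaks of a \emph{singular} log Calabi--Yau compactification.
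\end{definition}

Smoothness, projectivity, and normal crossings at infinity are required in the conjectures of Katzarkov, Kontsevich, and Pantev~\cite{KKP17}. A weak Landau--Ginzburg model that satisfies the toric condition and has a (possibly singular) log Calabi--Yau compactification is a \emph{toric Landau--Ginzburg model}.

Throughout the paper $X\subset\PP(a_0,\ldots,a_N)$ is a smooth well formed Fano weighted complete intersection of multidegree $(d_1,\ldots,d_k)$, where $k\ge1$, $n=N-k\ge 2$, and $d_i\ne a_j$ for all $i,j$. Its index is $i_X=\sum a_j-\sum d_i$. Put $s=i_X-1$. By~\cite[Theorem 1.3]{PSh26} there is a \emph{nef-partition}
$$
\{0,\ldots,N\}=I_0\sqcup I_1\sqcup\ldots\sqcup I_k,\qquad \sum_{j\in I_i}a_j=d_i\quad (1\le i\le k),
$$
with all weights in $I_0$ equal to $1$. We fix one, and number the weights so that $I_0=\{0,\ldots,s\}$. The \emph{Landau--Ginzburg model of Givental's type} is
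\begin{equation}
\label{eq:fX}
f_X=\frac{1}{y_1\cdots y_s}\prod_{i=1}^k\frac{\big(\sum_{j\in I_i}x_j\big)^{d_i}}{\prod_{j\in I_i}x_j^{a_j}}+y_1+\ldots+y_s
\end{equation}
on the torus $\TT=(\CC^*)^s\times\prod_{i=1}^k(\CC^*)^{I_i}/\CC^*$. Up to an additive constant, it is a weak Landau--Ginzburg model for $X$ satisfying the toric condition, see~\cite{ILP13} and~\cite[Corollary 1.4]{PSh26}. So $f_X$ is a toric Landau--Ginzburg model in all cases where we compactify it below.

\begin{conjecture}[\cite{ChP22}]
\label{conjecture:components}
The fiber over infinity of a log Calabi--Yau compactification of a toric Landau--Ginzburg model for $X$ has $h^0(-K_X)-1$ irreducible components.
\end{conjecture}

For complete intersections in ordinary projective spaces, compactifications were constructed in~\cite{Prz18a} and the conjecture was proved in~\cite{ChP22}. That construction needs the Newton polytope to be reflexive, which seldom happens in the weighted case.

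By a \emph{covering of degree $q$} of a projective space we mean a hypersurface of degree $qa$ in $\PP(1,\ldots,1,a)$, where $a,q\ge2$. We put the weight $a$ into $I_1$, which is forced if $i_X=1$. The closest earlier result is the following one. (Our $q$ and $a$ are denoted by $a$ and $d$ in~\cite{Prz22}.)

\begin{theorem}[{\cite[Theorem 3.1]{Prz22}}]
\label{theorem:old}
If $X$ is an index one covering, then $f_X$ has a singular log Calabi--Yau compactification with $h^0(-K_X)-1$ components over infinity.
\end{theorem}

For $q>2$ this compactification has a singular point of type $\frac1{q-1}(1,\ldots,1)$. It is asserted in~\cite[Lemma 3.2]{Prz22}, and repeated in~\cite{KP22}, that no smooth projective compactification exists in this case. Whether smooth non-projective ones are excluded too is asked in~\cite[Question 3.3]{Prz22}. We show that the assertion is false for every $q>2$, so the question has a negative answer. The gap in the argument is explained in Remark~\ref{remark:gap}.

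\begin{theorem}[Theorems~\ref{theorem:smooth},~\ref{theorem:tame}, and~\ref{theorem:index}]
\label{theorem:main}
Let $X$ be a covering of degree $q$.
\begin{enumerate}[(i)]
\item If $i_X=1$, then $f_X$ has a smooth projective log Calabi--Yau compactification.
\item If $q$ is even, then $f_X$ has a tame log Calabi--Yau compactification, whatever the index is.
\item If $i_X=1$ and $q$ is odd, then no log Calabi--Yau compactification of $f_X$, projective or not, has an snc fiber over infinity.
\end{enumerate}
\end{theorem}

In fact, Theorem~\ref{theorem:tame} decides the existence of a tame compactification for all weighted hypersurfaces of index one. A second construction, independent of the first, proves (i) for a wider class. Recall that $X$ is a \emph{complete intersection of Cartier divisors} if every weight divides every degree. All hypersurfaces have this property.

\begin{theorem}[Corollary~\ref{corollary:general}]
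\label{theorem:main-general}
Let $X$ be an index one complete intersection of Cartier divisors, and put $e=\gcd(d_1,\ldots,d_k)$. Then $f_X$ has a smooth projective log Calabi--Yau compactification in each of the following cases.
\begin{enumerate}[(i)]
\item The weights take at most two values greater than $1$.
\item $X$ is a hypersurface and at most two weights have a prime divisor greater than $3$. This covers all index one hypersurfaces of dimension at most $363$.
\item $e$ is divisible by a certain positive integer depending only on the set of values of the weights.
\end{enumerate}
A smooth, possibly non-projective, log Calabi--Yau compactification exists whenever $e$ exceeds a bound depending only on that set.
\end{theorem}

Conjecture~\ref{conjecture:components} holds for all these compactifications by Proposition~\ref{proposition:infinity}. We do not settle the case of odd degree and higher index, nor that of an arbitrary index one hypersurface. See Question~\ref{question:odd} and Problem~\ref{problem:triangulation}.

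\section{Fibers over infinity}

All our compactifications of coverings end with the resolution of a base set. We use the procedure of~\cite{Prz17}, noting that it needs normal crossings only near the base set.

\begin{lemma}
\label{lemma:base}
Let $f$ be a Laurent polynomial on $\TT$, and let $V\supset\TT$ be a smooth projective compactification. Write $\dv f=F-D$, where $F$ and $D$ are effective and have no common components. Suppose that $D$ is reduced, that $D\sim-K_V$, and that $F+D$ has snc support in a neighborhood of $F\cap D$. Then $f$ has a projective log Calabi--Yau compactification, which is tame if $D$ is snc.
\end{lemma}

\begin{proof}
Let $D_1$ be a component of $D$, and let $B$ be a component of $D_1\cap F$. Then $B$ is smooth of codimension $2$, is disjoint from $\TT$, and lies in no other component of $D$. Let $\pi\colon V'\to V$ be its blow up, with exceptional divisor $E$. The divisors $D'=\pi^*D-E$ and $F'=\pi^*F-E$ again satisfy the hypotheses, and $D'$ is snc if $D$ is.

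The proper transform of $D_1$ is isomorphic to $D_1$, and $F'$ restricts to it as $F|_{D_1}-B$. Hence finitely many such blow ups make $F$ disjoint from $D_1$. Treat the components of $D$ in turn. At the end $F\cap D=\varnothing$, so $f$ is a morphism to $\PP^1$ with anticanonical fiber $D$ over infinity.
\end{proof}

The next proposition applies to any $X$. The idea of counting components by lattice points comes from~\cite{Prz17,ChP22}. That too few components can obstruct the snc property was observed in an example in~\cite[\S1]{ChP22}.

\begin{proposition}
\label{proposition:infinity}
Let $(Z,u)$ be a log Calabi--Yau compactification of $f_X$. Then the fiber $D=u^{-1}(\infty)$ is reduced and has $\ell=h^0(-K_X)-1$ components. If $D$ is snc, then $\ell\ge n$, and in the case $\ell=n$ the number $(-K_X)^n$ is even.
\end{proposition}

\begin{proof}
Let $\Omega$ be a nonzero invariant $n$-form on $\TT$. Call a valuation of $\CC(\TT)$ \emph{polar} if it is a positive integer multiple of $\ord_E$, where $E$ is a prime divisor on some birational model and $\Omega$ has a pole along $E$. We use the following standard fact, see~\cite[Proposition 5.1 and Corollary 5.4]{JM12}. Suppose that $\dv\Omega=-B$ on a smooth complete model, with $B$ reduced and snc. Then the poles of $\Omega$ on all models are simple, and the polar valuations are exactly the monomial valuations with positive integer weights at the generic points of the strata of $B$. Applied to a toric model, this identifies polar valuations with nonzero cocharacters of $\TT$.

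A cocharacter $v$ is given by the integer weights $b_1,\ldots,b_s$ of the $y_i$ and $\mu_j$ of the~$x_j$, normalized by $\min_{j\in I_i}\mu_j=0$ for $1\le i\le k$. Put $b_0=-\sum_{i=1}^s b_i-\sum_{j\notin I_0} a_j\mu_j$. By~\eqref{eq:fX},
$$
v(f_X)=\min(b_0,\ldots,b_s),
$$
which is negative for $v\ne0$. If it equals $-r$, put $\mu_i=b_i+r$ for $i\in I_0$. This identifies the polar valuations satisfying $v(f_X)=-r$ with those monomials of weighted degree $ri_X$ in $N+1$ variables that omit a variable from each of $I_0,\ldots,I_k$. Their number $\nu(r)$ is the coefficient of $t^{ri_X}$ in
$$
(1-t^{i_X})\cdot\frac{\prod_{i=1}^k(1-t^{d_i})}{\prod_{j=0}^N(1-t^{a_j})}.
$$
The fraction is $\sum_m h^0(\cO_X(m))t^m$ by~\cite[Lemma 7.1]{IF00}, and $\cO_X(-K_X)=\cO_X(i_X)$. Hence
\begin{equation}
\label{eq:nu}
\nu(r)=h^0(-rK_X)-h^0(-(r-1)K_X).
\end{equation}

On $Z$ every pole of $\Omega$ is simple and is a pole of $f_X$. Thus $\dv\Omega+D$ is effective. It is also linearly trivial, so $\dv\Omega=-D$. Therefore $D$ is reduced, and its components give polar valuations with $v(f_X)=-1$. Conversely, such a valuation equals $\ord_E$ for a divisor $E$ whose discrepancy over $Z$ is $\ord_E\Omega+\ord_E D=0$. As $Z$ is smooth, $E$ is not exceptional, so it is a component of $D$. This gives $\ell=\nu(1)=h^0(-K_X)-1$.

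Now let $D=D_1+\ldots+D_\ell$ be snc, with $c_j$ strata of codimension $j$ in $Z$. Then
$$
\nu(r)=\sum_{j=1}^n c_j\binom{r-1}{j-1}.
$$
Comparing leading terms with~\eqref{eq:nu}, we get $c_n=(-K_X)^n>0$. In particular $\ell\ge n$. If $\ell=n$, then $R=D_1\cap\ldots\cap D_{n-1}$ is a smooth complete curve, possibly disconnected, and $K_R\sim-D_n|_R$ by adjunction. So $c_n=D_n\cdot R=-\deg K_R$ is even.
\end{proof}

\section{Index one coverings of projective spaces}
\label{section:coverings}

Fix $a,q\ge2$ and put $\alpha=(q-1)a$. For positive integers $w=(w_1,\ldots,w_r)$ with sum~$\alpha$, put
$$
g_w=\frac{(1+x_1+\ldots+x_r)^{qa}}{x_1^{w_1}\cdots x_r^{w_r}}.
$$
For the index one covering we have $f_X=g_{(1,\ldots,1)}$. On $\PP^r$ the function $g_w$ has a pole of order $a$ along the hyperplane at infinity, and this multiple pole has to be removed. In~\cite{Prz22} it is contracted to a point. We instead start with fewer variables, and remove it while adding the missing ones.

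\begin{definition}
A \emph{model of type $w$} is a smooth projective variety $V$ containing $\Aff^r$ as an open subset, together with effective divisors $F,C,A_1,\ldots,A_r$ such that
\begin{itemize}
\item $C+\sum A_i$ is reduced, has no common components with $F$, and is linearly equivalent to $-K_V$;
\item $\dv g_w=F-aC-\sum w_iA_i$;
\item $C\cap\Aff^r=\varnothing$ and $A_i\cap\Aff^r=\{x_i=0\}$.
\end{itemize}
We call $w_i$ the \emph{weight} of $A_i$, and the support of $F+C+\sum A_i$ the \emph{boundary}. The model is \emph{transversal} if its boundary is snc and each of $C,A_1,\ldots,A_r$ is smooth. These divisors may be disconnected, and $C$ may be zero.
\end{definition}

The space $\PP^r$, with $C$ the hyperplane at infinity, is a transversal model of any type~$w$ of length $r$. We modify models by three operations.

The first one is \emph{merging}: if $w_i=a$, replace $A_i$ by $A_i+C$, and replace $C$ by $0$. The result is a model with the same boundary. Transversality is preserved if $C\cap A_i=\varnothing$. The second operation helps to achieve this disjointness.

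\begin{lemma}[separation]
\label{lemma:separation}
Let $V$ be a transversal model with $w_j=w_i+a$ and $C\cap A_i\cap A_j=\varnothing$. Then the blow up of $C\cap A_i$ is a transversal model of the same type in which $C\cap A_i=\varnothing$.
\end{lemma}

\begin{proof}
The center is smooth of codimension $2$ and is disjoint from $\Aff^r$. None of its components lies in a third boundary component. Let $E$ be the exceptional divisor. Replace $C$ and $A_i$ by their proper transforms, pull back the other divisors, and add $E$ to $A_j$. The new sum $C+\sum A_l$ is the pullback of the old one minus $E$, so it is anticanonical. The function $g_w$ has a pole of order $a+w_i=w_j$ along $E$, as required. The boundary remains snc. The new $A_j$ is smooth because the center is disjoint from the old one.
\end{proof}

The third operation adds variables.

\begin{lemma}[splitting]
\label{lemma:splitting}
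Let $V$ be a model of type $w$ with snc boundary. Let $w'$ be obtained from $w$ by replacing $w_i$ with $m\ge2$ positive integers $w_{i1},\ldots,w_{im}$ whose sum is $w_i$. Then there is a $\PP^{m-1}$-bundle $\pi\colon V'\to V$ which is a model of type $w'$, and whose divisors $C$ and $A_l$, $l\ne i$, are pulled back from $V$. It has the following properties.
\begin{enumerate}[(i)]
\item If $V$ is transversal, then so is $V'$.
\item If $F\cap\Sing A_i=\varnothing$, then the boundary of $V'$ is snc in a neighborhood of the zero divisor $F'$ of $g_{w'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=\cO_V(A_i)$, and let $\eta$ be a section of $L$ with divisor $A_i$. In the bundle of lines in $L^{\oplus m}\oplus\cO_V$, with fiber coordinates $(z_1:\ldots:z_m:h)$, put
$$
V'=\{z_1+\ldots+z_m=\eta h\}.
$$
Eliminating any one $z_j$ identifies $V'$ with the bundle of lines in $L^{\oplus(m-1)}\oplus\cO_V$. So $V'$ is smooth and projective. The divisors $H=\{h=0\}$ and $B_j=\{z_j=0\}$ are distinct projective subbundles, and $B_j\sim H+\pi^*A_i$. Hence
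$$
-K_{V'}\sim H+\sum_{j<m}B_j-\pi^*K_V\sim\sum_{j=1}^mB_j+\pi^*\Big(C+\sum_{l\ne i}A_l\Big).
$$

Trivialize $L$ over $\Aff^r$ so that $\eta=x_i$. Then $\pi^{-1}(\Aff^r)\setminus H$ is an affine space with coordinates $x_l$, $l\ne i$, and $x_{ij}=z_j/h$, and we have $x_i=\sum_j x_{ij}$. In these coordinates $g_{w'}=\pi^*g_w\cdot\prod_j(\eta h/z_j)^{w_{ij}}$, so
$$
\dv g_{w'}=\pi^*F+w_iH-a\pi^*C-\sum_{l\ne i}w_l\pi^*A_l-\sum_jw_{ij}B_j.
$$
Thus $V'$ is a model of type $w'$, with $F'=\pi^*F+w_iH$ and with $B_1,\ldots,B_m$ in place of $A_i$. Note that $\pi^*A_i$ is not part of its boundary.

Consider a point of $V'$ where some $z_j\ne0$, and eliminate this $z_j$. Near the point, the boundary consists of coordinate hyperplanes in the fibers and the pullback of an snc divisor. So it is snc there.

At a point where all $z_j$ vanish we have $h\ne0$ and $\eta=0$. Suppose that $A_i$ is smooth at the image of the point. Then $\eta$ is one of a system of local coordinates on $V$ adapted to the boundary. Replacing it by $z_1/h,\ldots,z_m/h$ gives local coordinates on $V'$ adapted to the new boundary.

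So the boundary of $V'$ is snc outside the closed set $\{z_1=\ldots=z_m=0\}\cap\pi^{-1}(\Sing A_i)$. This set is empty in case (i). It never meets $H$, and in case (ii) it does not meet $\pi^*F$ either.
\end{proof}

\begin{theorem}
\label{theorem:smooth}
If $X$ is an index one covering, then $f_X$ has a smooth projective log Calabi--Yau compactification.
\end{theorem}

\begin{proof}
Start with the model $\PP^r$ of type $w=(a,1,\ldots,1)$, where $r=\alpha-a+1$. Here $F=qaF_0$ for a hyperplane $F_0$. We first make $C$ disjoint from $F$, by blow ups like those in~\cite{Prz22}. For $r=1$ there is nothing to do.

For $r>1$ and $j=1,\ldots,q$, blow up $C\cap F_{j-1}$, call the exceptional divisor $F_j$, and replace $C$, the $A_i$, and $F_0,\ldots,F_{j-1}$ by their proper transforms. All these divisors have snc union, the open set $\Aff^r$ is untouched, and $C+\sum A_i$ stays anticanonical. By induction, $g_w$ has order $(q-j)a$ along $F_j$, and after the $j$-th step $C$ is disjoint from $F_0,\ldots,F_{j-1}$. We obtain a transversal model with
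$$
F=\sum_{j=0}^{q-1}(q-j)aF_j,\qquad F\cap C=\varnothing.
$$

Merge $C$ with the divisor $A_1$ of weight $a$. The singular locus of the new $A_1$ lies in the old $C$, so it is disjoint from $F$. Now split the weight $a$ into $a$ ones. By Lemma~\ref{lemma:splitting}(ii) we get a model of type $(1,\ldots,1)$ with $C=0$, whose boundary is snc near the zero divisor of $f_X$. The polar divisor of $f_X$ on it is $\sum A_i$, which is reduced and anticanonical. So Lemma~\ref{lemma:base} applies.
\end{proof}

\begin{remark}
\label{remark:gap}
The proof of~\cite[Lemma 3.2]{Prz22} considers flops of a toric variety~$Z'$ and uses the torus action to restrict attention to invariant ones. But the pencil still has a base set on $Z'$, so $Z'$ is not isomorphic in codimension one to a log Calabi--Yau compactification. The blow ups that resolve the base set are not toric, and flops of the resulting variety are not excluded.

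The following computation illustrates how the singular point can disappear. Let $q=3$ and $a=2$. Put $\varepsilon^{-2}=1+x_1+\ldots+x_4$ and $\xi_j=\varepsilon^3x_j$. Then $1/f_X$ is the value at $h=1$ of
$$
\xi_1\xi_2\xi_3\big(\varepsilon h-\varepsilon^3-h^2(\xi_1+\xi_2+\xi_3)\big).
$$
This polynomial is invariant under the action of $\CC^*$ on $(h,\varepsilon,\xi_1,\xi_2,\xi_3)$ with weights $(2,1,-1,-1,-1)$. The two geometric quotients are related by a well known flop. One has a point of type $\frac12(1,1,1,1)$, and the other is smooth.
\end{remark}

For even $q$ we can merge without losing transversality.

\begin{proposition}
\label{proposition:even}
If $q$ is even, then there is a transversal model of type $(1,\ldots,1)$ with $C=0$.
\end{proposition}

\begin{proof}
It suffices to find a transversal model, of any type, in which some divisor of weight $a$ is disjoint from $C$. Indeed, we can then merge these two divisors and split all weights into ones by Lemma~\ref{lemma:splitting}(i).

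Write $q=2p$. For $p=1$ take $\PP^1$. For $p\ge2$ we prove the following statement by descending induction on $j=p,\ldots,2$; the case $j=2$ is what we need.
\begin{itemize}
\item[$(*_j)$] There is a transversal model with two divisors $A$ and $A'$ among the $A_i$, of weights $ja$ and $(j-1)a$, such that $C\cap A'=\varnothing$.
\end{itemize}

Take the model $\PP^2$ of type $(pa,(p-1)a)$. The three lines $C$, $A$, $A'$ have no common point. So Lemma~\ref{lemma:separation} separates $C$ from $A'$ and gives $(*_p)$.

Assume $(*_j)$ with $j\ge3$. Split $A$ into a divisor $A''$ of weight $(j-2)a$ and a divisor of weight $2a$. The divisors $C$ and $A'$ are pulled back, so they remain disjoint. The weight of $A'$ exceeds that of $A''$ by $a$. Hence Lemma~\ref{lemma:separation} separates $C$ from $A''$, and the pair $(A',A'')$ satisfies $(*_{j-1})$.
\end{proof}

\begin{theorem}
\label{theorem:tame}
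For a weighted hypersurface $X$ of index one the following are equivalent.
\begin{enumerate}[(i)]
\item $f_X$ has a tame log Calabi--Yau compactification.
\item $f_X$ has a log Calabi--Yau compactification with an snc fiber over infinity.
\item $X$ is a hypersurface in $\PP^{n+1}$ or a covering of even degree.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let $m$ be the number of weights greater than $1$. Then $h^0(-K_X)-1=n+1-m$. By Proposition~\ref{proposition:infinity}, either $m=0$, or $m=1$ and $(-K_X)^n$ is even. In the second case $X$ is a covering, since the weights of a smooth hypersurface divide its degree~\cite[Proposition 2.2]{PSh26}. The degree of this covering is $(-K_X)^n$, so (iii) holds.

To deduce (i) from (iii), apply Lemma~\ref{lemma:base} to $\PP^n$ in the first case, and to the model from Proposition~\ref{proposition:even} in the second.
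\end{proof}

\section{Coverings of higher index}

We pass to higher index by a toroidal construction in the sense of~\cite{KKMS73}. A lattice triangulation is \emph{unimodular} if the vertices of each simplex affinely generate the lattice points of its affine span. It is \emph{regular} if its maximal simplices are the domains of linearity of a convex function. Every lattice polytope of dimension at most $2$ has a regular unimodular triangulation. Statements with ``(regular)'' hold both with and without this word.

\begin{lemma}[{cf.~\cite[Theorem 2.8]{HPPS21}}]
\label{lemma:chimney}
Let $P$ be a lattice polytope with a (regular) unimodular triangulation, and let $\lambda$ be an integral affine function that is non-negative on $P$. Then the polytope
$$
\{(x,\lambda',\lambda'')\in P\times\RR^2_{\ge0}\mid\lambda'+\lambda''=\lambda(x)\}
$$
has a (regular) unimodular triangulation. In particular, for positive integers $c_i$ and any positive number of variables $\lambda_j$, there is a regular unimodular triangulation of
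\begin{equation}
\label{eq:Cayley}
\Big\{(\lambda,m)\ge0\ \Big|\ \sum\lambda_j=\sum c_im_i,\ \sum m_i=1\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is not identically zero on $P$. Subdivide the polytope into the preimages of the simplices, and then pull all lattice points in turn. This preserves regularity and yields a triangulation with every lattice point as a vertex~\cite[\S2.1]{HPPS21}. A maximal simplex projects onto a unimodular simplex of $P$, collapsing one edge. This edge has lattice length one, so the simplex is unimodular. The polytope~\eqref{eq:Cayley} is obtained from the simplex $\{m\ge0\mid\sum m_i=1\}$ by repeating the construction.
\end{proof}

\begin{lemma}
\label{lemma:fan}
Let $\Gamma$ be the cone over a lattice polytope $\Pi$ placed at height one. Let $\varphi$ be a convex piecewise linear function on a rational polyhedral cone $\sigma$, which may contain lines. Let $\Phi\colon\sigma\to\Gamma$ be a continuous injection that maps each maximal domain of linearity of $\varphi$ linearly onto a face of $\Gamma$, bijectively on lattice points.

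Then a unimodular triangulation of $\Pi$ pulls back to a smooth fan with support~$\sigma$, whose ray generators are all the lattice points of $\Phi^{-1}(\Pi)$. If the triangulation is regular, then the fan has a strictly convex piecewise linear function.
\end{lemma}

\begin{proof}
The cones over the simplices form a smooth fan on $\Gamma$, whose ray generators are the lattice points of $\Pi$. The set $\Phi(\sigma)$ is a union of faces, so it supports a subfan, and we pull this subfan back. If $\psi$ is strictly convex on the fan on $\Gamma$, then $\varphi+\epsilon\,\psi\circ\Phi$ is strictly convex across every wall for small $\epsilon>0$.
\end{proof}

\begin{theorem}
\label{theorem:index}
If $X$ is a covering of even degree and of any index, then $f_X$ has a tame log Calabi--Yau compactification.
\end{theorem}

\begin{proof}
By Theorem~\ref{theorem:tame} we may assume that $s\ge1$. Let $g=g_{(1,\ldots,1)}$ be the polynomial on $\TT_0=(\CC^*)^\alpha$ from Section~\ref{section:coverings}. Then
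$$
f_X=y_0+y_1+\ldots+y_s,\qquad y_0=\frac{g}{y_1\cdots y_s}.
$$
Let $V$ be the model from Proposition~\ref{proposition:even}. Write $\dv g=\sum_{l\ge1}c_lF_l-\sum_jD_j$ in terms of prime divisors. The boundary $\Delta=\sum F_l+\sum D_j$ is snc, and $K_V+\Delta\sim\sum F_l$. Let $t$ be the number of its components.

\emph{The fan.} Consider $\sigma=\RR^t_{\ge0}\times\RR^s$. Denote the coordinates corresponding to $F_l$ and $D_j$ by $m_l$ and $v_j$, and the last $s$ coordinates by $b_1,\ldots,b_s$. Put
$$
b_0=\sum_{l\ge1} c_lm_l-\sum_j v_j-\sum_{i=1}^sb_i,\qquad m_0=\max(0,-b_0,\ldots,-b_s),\qquad\mu_i=b_i+m_0.
$$
Then $\Phi=(\mu,v,m)$ maps $\sigma$ to the cone
$$
\Gamma=\Big\{(\mu,v,m)\ge0\ \Big|\ \sum_{i=0}^s\mu_i+\sum_jv_j=(s+1)m_0+\sum_{l\ge1}c_lm_l\Big\}.
$$
It identifies the domains of linearity of $m_0$ with the faces $m_0=0$ and $\mu_i=0$; the inverse is given by $b_i=\mu_i-m_0$. The slice $\sum_{l\ge0}m_l=1$ of $\Gamma$ has the form~\eqref{eq:Cayley}. By Lemmas~\ref{lemma:chimney} and~\ref{lemma:fan} we get a smooth toric variety $S$ with a projective morphism to $\Aff^t$. Every ray generator $\rho$ of its fan satisfies $\sum_{l\ge0}m_l(\rho)=1$. On every cone one of $m_0,\mu_0,\ldots,\mu_s$ vanishes identically.

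\emph{The variety.} Local equations of the components of $\Delta$ on an open set $U\subset V$ define a map $U\to\Aff^t$. Another choice multiplies this map by a map to $(\CC^*)^t$. This group acts on $S$ as the first factor of the torus $(\CC^*)^t\times(\CC^*)^s$. So the varieties $U\times_{\Aff^t}S$ glue to a variety $\pi\colon V'\to V$. It is projective, since an invariant relatively ample divisor on $S$ glues as well.

Since $\Delta$ is snc, the multiplication map $U\times(\CC^*)^t\to\Aff^t$ is smooth. By base change, $\pi^{-1}(U)\times(\CC^*)^t$ is smooth over $S$. Hence $V'$ is smooth, and the toric divisors of $S$ induce smooth, possibly empty, divisors $E_\rho$ on $V'$ with snc sum. The complement of this sum is $(V\setminus\Delta)\times(\CC^*)^s$, and we take $y_1,\ldots,y_s$ as coordinates on the second factor. Then
$$
\pi^*F_l=\sum_\rho m_l(\rho)E_\rho\quad(l\ge1),\qquad\dv y_i=\sum_\rho b_i(\rho)E_\rho\quad(0\le i\le s).
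$$
As for the toric morphism $S\to\Aff^t$, the forms $dy_i/y_i$, $1\le i\le s$, are a basis of the relative logarithmic differentials of $\pi$. So $K_{V'}+\sum E_\rho\sim\pi^*(K_V+\Delta)$, which gives
$$
-K_{V'}\sim D',\qquad\text{where}\quad D'=\sum_\rho m_0(\rho)E_\rho.
$$
The divisor $D'$ is reduced and snc.

The torus $\TT_0$ meets only one component of $\Delta$, say $F_1$. The corresponding coordinate vector of $\sigma$ has $m_1=1$ and $m_0=0$, so it generates a ray of the fan. The chart of this ray shows that $V'$ contains $\TT=\TT_0\times(\CC^*)^s$.

\emph{The base set.} Let $P$ be a local equation of $D'$. The functions $M_i=Py_i$ are regular, with divisors $\sum\mu_i(\rho)E_\rho$. So $F'=\dv f_X+D'$ is effective, with local equation $M=\sum M_i$.

Let $\xi\in F'\cap D'$. The vectors $\rho$ with $\xi\in E_\rho$ span a cone of the fan on which $m_0$ is not identically zero. Hence some $\mu_i$ vanishes on it, and $M_i(\xi)\ne0$. Since $M(\xi)=0$, we have $M_j(\xi)\ne M_i(\xi)$ for some $j$. The action of $(\CC^*)^s$ on $V'$ gives a vector field $\theta$, tangent to all $E_\rho$, such that $\theta y_i=y_i$, $\theta y_j=-y_j$, and $\theta$ kills the rest of $y_0,\ldots,y_s$. Then
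$$
(\theta M)(\xi)=M_i(\xi)-M_j(\xi)\ne0.
$$
So $F'$ is smooth at $\xi$ and transversal to all strata of $D'$. In particular $F'$ and $D'$ have no common components, and Lemma~\ref{lemma:base} finishes the proof.
\end{proof}

\begin{question}
\label{question:odd}
Which coverings of odd degree and index greater than one admit a log Calabi--Yau compactification of $f_X$? We do not know the answer for the hypersurface of degree $9$ and index $2$ in $\PP(1,\ldots,1,3)$.
\end{question}

\section{The general case}

We now allow several nontrivial weights. For a tuple $\mathbf a=(a_j)$ of positive divisors of a positive integer $e$, consider the lattice simplex
$$
\nabla(\mathbf a;e)=\Big\{\mu\ge0\ \Big|\ \sum a_j\mu_j=e\Big\}.
$$

\begin{lemma}
\label{lemma:triangulations}
If $\nabla(\mathbf a;e)$ has a (regular) unimodular triangulation, then so do the following polytopes:
\begin{enumerate}[(i)]
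\item $\nabla(\mathbf a';e)$, where $\mathbf a'$ is obtained from $\mathbf a$ by repeating a weight;
\item $\{(\mu,m)\ge0\mid\sum a_j\mu_j=e\sum c_im_i,\ \sum m_i=1\}$, for any positive integers $c_i$;
\item $\nabla(\mathbf a';pe)$, where $p\in\{2,3\}$ and $\mathbf a'$ is obtained from $\mathbf a$ by multiplying one weight by $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (i) is Lemma~\ref{lemma:chimney}. In case (iii), let $a_1$ be the weight that is multiplied, and write the polytope as
$$
\Big\{(\mu,z)\ \Big|\ \mu\ge0,\ \sum a_j\mu_j=pe,\ \mu_1=pz\Big\}.
$$
Let $\Pi$ denote this polytope or the one in (ii).

Let $w$ run through the vertices of the given triangulation. Every $\mu\ge0$ is uniquely a sum $\sum\lambda_ww$ with $\lambda\ge0$ supported on a simplex. By unimodularity, $\lambda$ is integral if and only if $\mu$ is integral and $e$ divides $\sum a_j\mu_j$. The cones over the simplices cut $\Pi$ into cells. The continuous map $\mu\mapsto\lambda$ identifies these cells, with their lattices, with faces of a polytope $\widetilde\Pi$. In case (ii) it is the polytope~\eqref{eq:Cayley}, and in case (iii) it is
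$$
\widetilde\Pi=\Big\{(\lambda,z)\ \Big|\ \lambda\ge0,\ \sum\lambda_w=p,\ \sum w_1\lambda_w=pz\Big\}.
$$
So a regular unimodular triangulation of $\widetilde\Pi$ induces a unimodular triangulation of $\Pi$. If the original triangulation is regular, then so is the induced one: add to its convex function a small multiple of the function pulled back from $\widetilde\Pi$. This proves (ii).

It remains to triangulate $\widetilde\Pi$ in case (iii). Subtracting $\sum\lfloor w_1/p\rfloor\lambda_w$ from $z$ replaces each coefficient $w_1$ by its residue $r\in\{0,\ldots,p-1\}$. For each residue $r$ that occurs, let $\Lambda_r$ be the sum of the corresponding $\lambda_w$. The conditions
$$
\Lambda_r\ge0,\qquad\sum\Lambda_r=p,\qquad\sum r\Lambda_r=pz
$$
define a lattice simplex of dimension at most $p-1\le2$. It has a regular unimodular triangulation, and $\widetilde\Pi$ is obtained from it by repeated use of Lemma~\ref{lemma:chimney}.
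\end{proof}

The next construction uses the Cayley polytope, as in the mirror construction of Batyrev and Borisov~\cite{BB96}. Near infinity we put the parameter of the pencil in front of a single monomial. The total space is then smooth for the same reason as the total space of $zx_1^5+x_2^5+\ldots+x_5^5=x_1\cdots x_5$ in $\PP^4\times\Aff^1$.

\begin{theorem}
\label{theorem:general}
Let $X$ be an index one complete intersection of Cartier divisors, and put $e=\gcd(d_1,\ldots,d_k)$. If $\nabla(a_0,\ldots,a_N;e)$ has a unimodular triangulation, then $f_X$ has a log Calabi--Yau compactification. It can be chosen projective if the triangulation is regular.
\end{theorem}

\begin{proof}
We have $I_0=\{0\}$ and $a_0=1$. At least $k+1$ of the weights are equal to $1$ by~\cite{PST17}, so we may assume that $a_1=1$ and $1\in I_1$.

\emph{The fan.} Let $\mathbf e_1,\ldots,\mathbf e_N$ be the standard basis of $\ZZ^N$. For $v\in\RR^N$ and $1\le i\le k$ put
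$$
m_i=\max\big(0,\max_{j\in I_i}(-v_j)\big),\qquad\mu_j=v_j+m_i\quad(j\in I_i),\qquad\mu_0=-\sum_{j=1}^Na_jv_j.
$$
Then $\Phi=(\mu,m)$ maps the half-space $\sigma=\{\mu_0\ge0\}$ to the cone over
$$
\Pi=\Big\{(\mu,m)\ge0\ \Big|\ \sum_{j=0}^Na_j\mu_j=\sum d_im_i,\ \sum m_i=1\Big\}.
$$
A maximal domain of linearity of $\sum m_i$ is mapped onto a face given by the vanishing, for each $i$, of one of the coordinates $m_i$ and $\mu_j$, $j\in I_i$. The inverse is $v_j=\mu_j-m_i$. Lemmas~\ref{lemma:triangulations}(ii) and~\ref{lemma:fan} give a smooth fan $\Sigma^-$ with support $\sigma$, whose ray generators $\rho$ satisfy $\sum m_i(\rho)=1$.

Add the cones $\tau+\RR_{\ge0}\mathbf e_1$ for all $\tau\in\Sigma^-$ lying in $\{\mu_0=0\}$. Since $\mu_0(\mathbf e_1)=-1$, we get the fan of a smooth complete toric variety $T$. In the regular case $T$ is projective: extend a strictly convex function on $\Sigma^-$ by a large value at $\mathbf e_1$.

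\emph{The variety.} Let $z_\rho$ be the Cox coordinates of $T$ for the rays of $\Sigma^-$, and let $z$ be the one for $\mathbf e_1$. Put
$$
P_i=\prod_\rho z_\rho^{m_i(\rho)},\qquad M_j=\prod_\rho z_\rho^{\mu_j(\rho)},\qquad\widetilde M_1=zM_1,\qquad\widetilde M_j=M_j\quad(j\ge2).
$$
The coordinates on the torus of $T$ are $t_j=\widetilde M_j/P_i$ for $j\in I_i$. Define $Z\subset T$ by the equations
$$
G_i=\sum_{j\in I_i}\widetilde M_j-P_i=P_i\Big(\sum_{j\in I_i}t_j-1\Big)=0,\qquad1\le i\le k.
$$
The sections $M_0$ and $z$ have no common zeros, so $u=M_0/z=\prod t_j^{-a_j}$ is a morphism $T\to\PP^1$. By the description of the faces above, we also have the following.
\begin{itemize}
\item[$(\dagger)$] For each $i$, the sections $P_i$ and $M_j$, $j\in I_i$, have no common zeros on $T$.
\end{itemize}

\emph{Smoothness.} Lift the vector field $t_j\partial/\partial t_j$ to a diagonal vector field $\theta_j$ in the Cox coordinates. At a point over $Z$ we have $\theta_jG_i=\widetilde M_j$ if $j\in I_i$, and $\theta_jG_i=0$ otherwise.

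Suppose that for some $i$ all $\widetilde M_j$, $j\in I_i$, vanish at the point. Then $P_i=0$ as well, and $(\dagger)$ forces $i=1$, $z=0$, and $M_1\ne0$. In this case we use $\partial/\partial z$, which sends $G_1$ to $M_1$ and kills the other $G_i$. In all cases we have $k$ vector fields on which $dG_1,\ldots,dG_k$ form an invertible diagonal matrix. Hence $Z$ is smooth of pure dimension $n$.

\emph{Irreducibility.} Let $O\subset T$ be an orbit of codimension $c\ge1$. The fields $\theta_j$ are tangent to its preimage. If $z$ or $P_1$ is nonzero on $O$, the argument above uses only these fields, so $\dim(Z\cap O)\le n-c$. Otherwise $c\ge2$, and the same argument for $G_2,\ldots,G_k$ gives $\dim(Z\cap O)\le n-c+1$. In both cases the dimension is less than $n$. So $Z$ is the closure of its intersection with the torus, which is an open subset of an affine space.

\emph{The canonical class.} Since $\sum m_i(\rho)=1$, the product of all Cox coordinates is $zP_1\cdots P_k$. As $G_i$ and $P_i$ have the same class, adjunction gives $-K_Z\sim\{z=0\}|_Z=u^{-1}(\infty)$.

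\emph{The torus.} Put $\rho_i=-\sum_{j\in I_i}\mathbf e_j$. The points $\Phi(\rho_i)$ are the vertices of the face $\mu_1=\ldots=\mu_N=0$ of $\Pi$. This face is a unimodular simplex, so $\rho_1,\ldots,\rho_k$ span a cone of $\Sigma^-$. Choose $j_i\in I_i$. The chart of this cone is $\TT\times\Aff^k$, with coordinates $x_j=t_j/t_{j_i}$ for $j\in I_i$, and $h_i=1/t_{j_i}$. In this chart $Z$ is the graph $h_i=\sum_{j\in I_i}x_j$. It is isomorphic to $\TT$, and on it $u=\prod h_i^{d_i}/\prod x_j^{a_j}=f_X$.
\end{proof}

\begin{corollary}
\label{corollary:general}
Theorem~\ref{theorem:main-general} holds.
\end{corollary}

\begin{proof}
We check the hypothesis of Theorem~\ref{theorem:general}. Let $\mathbf b$ be the list of distinct weights. By Lemma~\ref{lemma:triangulations}(i) it is enough to triangulate $\nabla(\mathbf b;e)$. In case (i) this simplex has dimension at most $2$, so we are done.

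In case (ii) the weights are pairwise coprime and divide $e=d_1$, by~\cite[Proposition 2.2]{PSh26}. Write $a_j=a_j'a_j''$, where $a_j'$ is coprime to $6$ and $a_j''$ is a product of twos and threes. Put $e'=e/\prod a_j''$. Every $a_j'$ divides $e'$, and at most two of them exceed $1$. So $\nabla(\mathbf a';e')$ has a regular unimodular triangulation, as in case (i). Now restore the factors $2$ and $3$ one at a time, using Lemma~\ref{lemma:triangulations}(iii).

To get the bound on the dimension, note that an index one hypersurface satisfies
$$
n=d_1-1-\sum(a_j-1)\ge\prod a_j-1-\sum(a_j-1).
$$
The right hand side is non-decreasing in each $a_j\ge1$. If three weights have prime divisors greater than $3$, then these primes are distinct, and $n\ge5\cdot7\cdot11-1-20=364$.

Finally, let $e_0$ be the least common multiple of the weights, and put $P=\nabla(\mathbf b;e_0)$. Then $\nabla(\mathbf b;e)=(e/e_0)P$. By the theorem of Knudsen, Mumford, and Waterman \cite[Chapter III]{KKMS73}, some positive integer dilation $cP$ has a regular unimodular triangulation. So do all its multiples, by Lemma~\ref{lemma:triangulations}(ii) with one variable $m_1$. This gives (iii). The last assertion follows from Liu's theorem~\cite{Liu21} that all sufficiently large integer dilations of a given lattice polytope have unimodular triangulations.
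\end{proof}

By Theorem~\ref{theorem:general} and Lemma~\ref{lemma:triangulations}, a positive solution of the following problem would give smooth projective log Calabi--Yau compactifications for all weighted hypersurfaces of index one. The first case not covered above is $(b_1,b_2,b_3)=(5,7,11)$.

\begin{problem}
\label{problem:triangulation}
Let $b_1,\ldots,b_m$ be pairwise coprime positive integers. Decide whether $\nabla(1,b_1,\ldots,b_m;\,b_1\cdots b_m)$ always has a regular unimodular triangulation.
\end{problem}

\end{document}
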